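# A Short Proof of the Approximation Guarantees for Parameterized Bipartite Correlation Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

Veldt, Wirth and Gleich showed that rounding a linear program gives a 5-approximation for parameterized bipartite correlation clustering when $\beta\ge 1/2$. They also obtained a $(6-1/\beta)$-approximation when there is no repulsion within a side, and a 4-approximation for bicluster deletion. We give one short, self-contained proof of all three guarantees, for the same algorithm and the same thresholds. Their analysis of nine types of triangles is replaced by a single inequality: in a bad triangle, the distances of the three lengths from the rounding threshold sum to at most the threshold. A few more lines show that the factor $6-1/\beta$ holds for all within-side weights. We also give short proofs of their two equivalence theorems.

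## 1 Introduction

Many datasets record relationships between two kinds of objects, such as customers and products, and are naturally modeled by bipartite graphs. The clusters one wants from such a graph depend on the application, so it is useful to have an objective that can be tuned. Veldt, Wirth and Gleich [10] proposed one, *parameterized bipartite correlation clustering* (PBCC). A parameter $\beta$ trades cut edges against missing edges, and parameters $\mu_1,\mu_2$ penalize grouping nodes from the same side.

Their main result is that a simple algorithm, GenRound, approximates this objective within a constant factor. It solves a linear program (LP), thresholds the resulting distances at a value $\delta$, and forms clusters around pivot nodes. Table 1 lists the guarantees.

| Problem | Threshold $\delta$ | Factor |
|---|---|---|
| Bicluster deletion | $1/2$ | $4$ |
| PBCC, $\beta\ge 1/2$, $\mu_1=\mu_2=0$ | $2\beta/(6\beta-1)$ | $6-1/\beta$ |
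| PBCC, $\beta\ge 1/2$, $\mu_1=\mu_2$ | $2/5$ | $5$ |

*Table 1: The approximation guarantees of [10].*

The analysis in [10] invokes a theorem of van Zuylen and Williamson [8], derives bounds for nine types of triangles, and checks a system of inequalities for each PBCC regime. Bicluster deletion has its own case analysis. We avoid classifying triangles by bounding the contribution of each pair that crosses the bipartition by one function of its length. This function does not depend on the sign of the pair or on its position in the triangle. Our contributions are as follows.

1. We prove all three rows of Table 1 with one argument, which includes the analysis of pivoting and its derandomization (Theorem 5).
2. We show that the factor $6-1/\beta$ holds for all $\mu_1,\mu_2\in[0,1]$. This improves the third row for every $\beta\in[1/2,1)$ (Theorem 6).
3. We shorten the proofs of the connections to normalized cut and bipartite matching found in [10] (Theorems 1 and 2).

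Section 2 defines the objectives and Section 3 treats the two equivalences. The main proof is in Section 4, which can be read directly after Section 2.1. Section 5 discusses earlier work and the ideas we take from it.

## 2 Preliminaries

### 2.1 Parametric Bipartite Clustering

Let $G=(V_1,V_2,E)$ be a bipartite graph, let $V=V_1\cup V_2$, and fix $\beta,\mu_1,\mu_2\in[0,1]$. Each unordered pair $e$ of distinct nodes has a sign and a weight $w_e$:

- an *edge* of $G$ is positive, with weight $1-\beta$;
- a *non-edge* between $V_1$ and $V_2$ is negative, with weight $\beta$;
- a pair inside $V_i$ is negative, with weight $\mu_i$.

We call edges and non-edges *cross pairs*. A clustering is a partition of $V$. It makes a *mistake* at each positive pair it separates and each negative pair it keeps together. PBCC asks for a clustering whose *cost*, the total weight of its mistakes, is minimum.

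A feasible solution $x$ of the LP relaxation gives each pair a length $x_e\in[0,1]$, subject to the triangle inequality. The objective is
$$
\mathrm{LP}(x)=\sum_e c_e,\qquad
c_e=\begin{cases}w_ex_e& \text{if } e \text{ is positive},\\ w_e(1-x_e)&\text{if } e\text{ is negative}.\end{cases}
$$
A clustering gives a feasible $0/1$ solution whose value is its cost, so the LP optimum is a lower bound on the optimal cost.

*Bicluster deletion* asks for the fewest edges whose removal turns $G$ into a disjoint union of bicliques, isolated nodes being allowed. Its relaxation minimizes $\sum_{e\in E}x_e$ over feasible $x$ with $x_e=1$ on every non-edge.

### 2.2 Hypergraph Clustering

Let $(V,\mathcal E)$ be a hypergraph with at least two nodes and positive degrees $d_i$. Write $\mathrm{vol}(S)=\sum_{i\in S}d_i$ and $\bar S=V\setminus S$. A penalty $\zeta(e,\mathcal C)\ge0$ measures how a clustering $\mathcal C$ splits a hyperedge $e$, and is zero if $e$ is not split. The degree-weighted HyperLam objective [10] is
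$$
\mathrm{HyperLam}(\mathcal C,\lambda)=\sum_{e\in\mathcal E}\zeta(e,\mathcal C)+\lambda\sum_{S\in\mathcal C}\ \sum_{\{i,j\}\subseteq S}d_id_j .
$$
Put $\mathrm{cut}(S)=\sum_e\zeta(e,\{S,\bar S\})$. For $\varnothing\ne S\ne V$, the *normalized cut* is $\phi(S)=\mathrm{cut}(S)/\mathrm{vol}(S)+\mathrm{cut}(S)/\mathrm{vol}(\bar S)$.

The *all-or-nothing* penalty charges 1 for each split hyperedge. The *linear* penalty is $\zeta(e,\mathcal C)=|e|-\max_{S\in\mathcal C}|e\cap S|$, and gives $\mathrm{cut}(S)=\sum_e\min\{|e\cap S|,|e\setminus S|\}$.

## 3 Equivalence Results

### 3.1 Relationship to Normalized Cut

**Theorem 1.** *Let $\lambda^*=\min_S\phi(S)/\mathrm{vol}(V)$. For $\lambda>\lambda^*$ close enough to $\lambda^*$, every minimizer of HyperLam among clusterings with at most two clusters is a minimum normalized cut. Under the linear penalty, every minimum normalized cut minimizes $\mathrm{HyperLam}(\cdot,\lambda^*)$ among all clusterings.*

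*Proof.* Subtracting the value of the clustering $\{V\}$ turns the objective into
$$
F_\lambda(\mathcal C)=\sum_e\zeta(e,\mathcal C)-\frac\lambda2\sum_{S\in\mathcal C}\mathrm{vol}(S)\mathrm{vol}(\bar S).
$$
By the definition of $\lambda^*$, we have $\mathrm{cut}(S)\ge\lambda^*\mathrm{vol}(S)\mathrm{vol}(\bar S)$. So among clusterings with at most two clusters, $F_{\lambda^*}$ has minimum zero, attained exactly by $\{V\}$ and the minimum normalized cuts. There are finitely many clusterings, so a small increase in $\lambda$ creates no new minimizer. It eliminates $\{V\}$, because the minimum normalized cuts now have negative value.

For the linear penalty, $\sum_{S\in\mathcal C}\min\{|e\cap S|,|e\setminus S|\}\le2\zeta(e,\mathcal C)$. Indeed, a cluster with the largest share of $e$ contributes at most $\zeta(e,\mathcal C)$, and so do all the other clusters together. Hence every clustering satisfies
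$$
F_{\lambda^*}(\mathcal C)\ge\frac12\sum_{S\in\mathcal C}\big(\mathrm{cut}(S)-\lambda^*\mathrm{vol}(S)\mathrm{vol}(\bar S)\big)\ge0.\qquad\square
$$

Both penalties of Section 2.2 satisfy $\phi\le2$. For them $\lambda$ can therefore be taken in $(0,1)$, except when the hypergraph is a single two-node edge and there is only one cut.

### 3.2 Relationship with Bipartite Matching

A matching defines a clustering in which matched pairs are clusters and all other nodes are singletons.

**Theorem 2.** *If $\min\{\mu_1,\mu_2\}\ge1-\beta$, every maximum matching of $G$ is optimal for PBCC. If $\min\{\mu_1,\mu_2\}>1-\beta>0$, there are no other optimal clusterings.*

*Proof.* Suppose a cluster with at least three nodes contains an edge $uv$, and split off $\{u,v\}$. Every other node of the cluster is on the same side as one of $u,v$, which saves at least $\min\{\mu_1,\mu_2\}$. It is adjacent to at most one of them, which costs at most $1-\beta$. So the cost does not increase. Nor does it increase when an edgeless cluster is broken into singletons.

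Repeating these moves leads to a matching $M$, whose cost is $(1-\beta)(|E|-|M|)$. Under the strict hypothesis all weights are positive, and each move strictly lowers the cost. $\square$

## 4 Approximations

### 4.1 General LP Rounding

Given a feasible $x$ and a threshold $\delta$, call a pair *short* if $x_e<\delta$ and *long* otherwise. GenRound applies the following procedure to an optimal LP solution.

> **Rounding.** While unclustered nodes remain, choose one of them as the pivot $k$. Form a cluster $S_k$ from $k$ and all unclustered nodes $v$ for which $kv$ is short.

A triangle is *bad* if it has two short sides and one long side. Given a target factor $\alpha$, define the *surplus* of a pair as
$$
s_e=\alpha c_e-w_e .
$$
The surplus of a triangle is the sum over its three sides. The next lemma is the standard analysis of pivoting [2, 5, 8], which we prove for completeness.

**Lemma 3.** *Suppose $1/\alpha\le\delta\le1/2$ and every bad triangle has nonnegative surplus. With uniformly random pivots, the expected cost is at most $\alpha\,\mathrm{LP}(x)$. The same bound holds for a deterministic choice of pivots computable in polynomial time.*

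*Proof.* Let $U$ be the set of unclustered nodes at the start of a round. A node $k\in U$ *settles* a pair $e\subseteq U$ if $e$ meets $S_k$. Pivoting at $k$ then determines whether $e$ is a mistake. Let $b(k,e)$ be $s_e$ if it is, and $\alpha c_e$ if it is not. Let $B(k)$ be the sum of $b(k,e)$ over the pairs that $k$ settles.

Each pair is settled in exactly one round, so the values $B(k)$ of the chosen pivots add up to $\alpha\,\mathrm{LP}(x)$ minus the cost. It suffices to show that $\sum_{k\in U}B(k)\ge0$. A random pivot then has nonnegative conditional expectation of $B$ in every round, and a deterministic algorithm can pick a node with $B(k)\ge0$.

Each node of a bad triangle in $U$ lies on a short side, so it settles the opposite side. These three terms $b(k,e)$ sum to at least the surplus of the triangle, which is nonnegative.

In every remaining term, either $k\in e$ or $e\cup\{k\}$ is a triangle that is not bad. In both situations, $k$ keeps $e$ together exactly when $e$ is short. A mistake at $e$ therefore means that $e$ is positive and long, or negative and short. Either way $c_e\ge\delta w_e$, since $\delta\le1/2$. Thus $b(k,e)\ge0$. $\square$

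### 4.2 One Inequality for All Bad Triangles

From now on, assume
$$
\beta\ge\tfrac12,\qquad \alpha\ge6-\tfrac1\beta,\qquad \delta=\tfrac2\alpha. \tag{1}
$$
Then $\alpha\ge4$, so $1/\alpha\le\delta\le1/2$. With $p=1-\beta$, the first two conditions read $\beta\ge p$ and $\beta(\alpha-5)\ge-p$. We rescale lengths by setting $y_e=\alpha x_e$, so that a pair is short when $y_e<2$.

**Lemma 4.** *Assume (1), and that $\alpha\ge5$ or $\mu_1=\mu_2=0$. Then every bad triangle has nonnegative surplus.*

*Proof.* Let $T$ have short sides $f,g$ and long side $h$. Since $y_h\le y_f+y_g$, every side has $y_e<4$, and
$$
\sum_{e\in T}|y_e-2|=2+y_h-y_f-y_g\le2. \tag{2}
$$
The surplus of a side $e$ of $T$ satisfies
$$
\begin{aligned}
\text{edge:}\quad & s_e=p\,(y_e-1),\\
\text{non-edge:}\quad & s_e=\beta(\alpha-5)+\beta(4-y_e)\ \ge\ p\,(3-y_e),\\
\text{inside }V_i:\quad & s_e=\mu_i(\alpha-5)+\mu_i(4-y_e)\ \ge\ 0 .
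\end{aligned}
$$
The first two lines show that every cross pair of $T$, whatever its sign, satisfies
$$
s_e\ge p\,\big(1-|y_e-2|\big). \tag{3}
$$
A triangle has either no cross pairs or exactly two. In the latter case, (2) and (3) show that their surpluses sum to at least $p(2-2)=0$. All other sides have nonnegative surplus. $\square$

### 4.3 The Three Guarantees

**Theorem 5.** *GenRound achieves the following factors, in expectation with random pivots and always with the pivots of Lemma 3.*

*(a) For PBCC with $\beta\ge1/2$ and any $\mu_1,\mu_2$, the threshold $\delta=2/5$ gives factor $5$.*

*(b) For PBCC with $\beta\ge1/2$ and $\mu_1=\mu_2=0$, the threshold $\delta=2\beta/(6\beta-1)$ gives factor $6-1/\beta$.*

*(c) For bicluster deletion, the threshold $\delta=1/2$ gives factor $4$.*

*Proof.* Parts (a) and (b) are Lemmas 3 and 4 with $\alpha=5$ and $\alpha=6-1/\beta$, respectively.

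For (c), let $x$ be optimal for the bicluster deletion relaxation. Two nodes in one cluster are at distance less than $2\delta=1$, so no cluster contains a non-edge and the output is feasible. The lemmas hold for every feasible $x$, so we may apply them with $\beta=1/2$, $\mu_1=\mu_2=0$ and $\alpha=4$. The cost is then half the number of deleted edges, and $\mathrm{LP}(x)=\frac12\sum_{e\in E}x_e$. Hence at most $4\sum_{e\in E}x_e$ edges are deleted, in expectation if the pivots are random. $\square$

This completes the proof of Table 1.

### 4.4 Generalized Results for PBCC

The proof of Lemma 4 used only two of the three terms on the left of (2). Using the third removes the restriction on $\mu_1$ and $\mu_2$.

**Theorem 6.** *For all $\beta\in[1/2,1]$ and $\mu_1,\mu_2\in[0,1]$, GenRound with $\delta=2\beta/(6\beta-1)$ is a $(6-1/\beta)$-approximation for PBCC.*

*Proof.* Take $\alpha=6-1/\beta$, and let $T$ be a bad triangle. The proofs of (2) and (3) used only (1), so both still hold.

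If $T$ lies inside $V_i$, then $\sum_{e\in T}y_e<8$, and its surplus is at least $\mu_i(3\alpha-3-8)\ge0$.

Otherwise $T$ has two cross pairs and one side $e$ inside some $V_i$. Since $\alpha-5=-p/\beta\ge-2p$ and $4-y_e\ge p(4-y_e)$,
$$
s_e\ge\mu_i\big(-2p+p(4-y_e)\big)=\mu_i\,p\,(2-y_e)\ge-p\,|y_e-2| .
$$
Adding (3) for the two cross pairs and applying (2) shows that $T$ has nonnegative surplus. Lemma 3 finishes the proof. $\square$

## 5 Related Work

**Correlation Clustering.** The problem originates with Bansal, Blum and Chawla [4]. Pivoting and charging to bad triangles are due to Ailon, Charikar and Newman [2]. Van Zuylen and Williamson [8] developed deterministic pivoting guided by an LP. Lemma 3 is a version of their theorem, proved with the round-by-round accounting of Chawla et al. [5]. Tracking the difference between the LP budget and the cost of each pair is also standard; see, for example, Kalhan, Makarychev and Zhou [7].

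**Bipartite Correlation Clustering.** For the unweighted problem, Amit [3] obtained factor 11, Ailon et al. [1] factor 4, and Chawla et al. [5] factor 3. The case analysis in [10] extends that of [1].

Jafarov et al. [6] allow negative pairs to be heavier than positive ones. Their bipartite theorem gives factor 5 for the case $\mu_1=\mu_2=0$, $\beta\ge1/2$. Their analysis for complete graphs observes that negative pairs pay for themselves when the cluster radius is at most $\frac12-\frac1{2\alpha}$. This is the idea behind our bound for pairs inside $V_i$ in Lemma 4. They also reduce the number of cases by comparing the two possible signs of a short pair. We have not seen the combination of (2) and (3) in earlier work, and we know of no other simplification of the proofs in [10].

**Parametric Clustering.** The objectives, the algorithm, the thresholds, and the substance of Theorems 1, 2 and 5 are from [10]. Our proof of Theorem 1 follows the outline used there and in [9], with a direct count in place of the star expansion. Our proof of Theorem 2 uses one splitting move in place of their three-step argument.

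## 6 Discussion

The proof also explains the constants in Table 1. A triangle that meets both sides has two cross pairs, and they share the bound (2). This is why $\alpha\delta=2$ in every row. The condition $\alpha\ge6-1/\beta$ is exactly what makes a non-edge obey (3) at the largest possible length, $2\delta$. The value 5 is where a negative pair of that length pays for itself, whatever its weight.

The argument uses $\beta\ge1-\beta$, and so says nothing about $\beta<1/2$. At $\beta=1/2$ and $\mu_1=\mu_2=0$ it gives factor 4, while the different rounding of [5] gives 3. It would be interesting to find an equally short proof of that bound.
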